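\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\C}{\mathcal C}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\COV}{\mathrm{COV}}
\newcommand{\JR}{\mathrm{JR}}
\newcommand{\drule}[2]{\medskip\noindent\textbf{#1}: \emph{#2}\medskip}

\title{How Efficient Can Strategy-Proof Approval with Runoff Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In approval with runoff, approval ballots determine two finalists and a majority vote separates them. Delemazure, Lang, Laslier and Sanver proved that a weakly strategy-proof rule of this kind sometimes elects a Pareto-dominated candidate. We determine exactly how large the domination must be. With $n\ge4$ voters and at least three candidates, every weakly strategy-proof rule sometimes elects a candidate whom nobody approves and who is dominated by a candidate with at least $\lfloor n/2\rfloor-1$ approvals. A new rule shows that this bound is optimal for all such numbers of voters and candidates. For strong strategy-proofness, the optimal bound is $n-1$. We also treat restricted ballots and runoffs with more than two finalists.
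\end{abstract}

\section{Introduction}

In a two-round election, the fate of a candidate depends on whom she meets in the final. A voter can therefore help her favorite by promoting an opponent who is easy to beat. Approval ballots make this tempting, since the voter can support the weak opponent without taking anything from her favorite. A rule can remove the temptation by admitting the weak opponent to a final in any case. But the first round does not reveal who would win that final, and the weak opponent may end up elected.

\citet{DLLS22} turned this tension into a theorem: no approval with runoff (AVR) rule is both weakly strategy-proof and Pareto-efficient. Their theorem does not say whether the loss of efficiency is serious. In their proof, the dominated candidates are approved by at least ten voters out of thirteen, and trail the candidates who dominate them by one or two approvals. If this gap, which we call the \emph{margin}, could be kept that small in large electorates, strategy-proofness would cost very little. This leads to two questions:
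\begin{enumerate}
\item By what margin must a strategy-proof rule allow its winners to be dominated?
\item How does the conflict depend on the numbers of voters, candidates and finalists, and on the ballots that may be cast?
\end{enumerate}

We answer question 1 exactly. Suppose that there are $m\ge3$ candidates and $n\ge4$ voters. Our main result (Theorem~\ref{thm:weak}) is that \emph{every weakly strategy-proof AVR rule elects, in some profile, a candidate who has no approval at all and is dominated with margin at least $\lfloor n/2\rfloor-1$}. The bound is attained by an anonymous, neutral and monotonic rule, which we call the coverage rule. Under strong strategy-proofness the exact answer is $n-1$ (Theorem~\ref{thm:strong}).

For question 2, we find that weak strategy-proofness and Pareto-efficiency are incompatible precisely when $m\ge3$ and $n\ge4$. If empty and full ballots are forbidden, the incompatibility disappears for three candidates and odd $n$. With five or more candidates and $n\ge 27$, however, this restriction lowers our bound by at most one (Theorem~\ref{thm:proper}). Finally, a margin linear in $n$ remains unavoidable with any fixed number $k<m$ of finalists and any second round that respects absolute majorities (Theorem~\ref{thm:short}).

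Section~\ref{related} reviews earlier work. Section~\ref{abc} introduces the two committee rules that attain our bounds. Section~\ref{avr} recalls the model and proves the exact bounds. Section~\ref{ext} contains the extensions, and Section~\ref{conclu} lists open questions.

\section{Related work}\label{related}

Profiles that combine approvals with rankings go back to \citet{BS09}. Approval voting followed by a runoff appears in \citet{Sanver10}, and \citet{GT20} compare it numerically with other ways of choosing two finalists.

The closest work is \citet{DLLS22}, from which we take the model, the notion of domination and both notions of strategy-proofness. Their Theorem~1 is the impossibility quoted above, and we know of no later strengthening of it. Their proof uses three candidates and thirteen voters, ten of whom approve everybody and can thus decide the runoff in any way without affecting the first round. We borrow the idea of varying the rankings behind a fixed approval profile. The main new ingredient is an induction (Lemma~\ref{lem:descent}) that lowers, one voter at a time, the support a candidate needs in order to exclude a pair of rivals from the final.

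For approval-based committee rules without a runoff, \citet{Peters18} shows that strategy-proofness conflicts with proportionality, and \citet{KVVBE20} obtain a related impossibility for irresolute rules. In party-approval elections, \citet{DDEIL23} show that Chamberlin--Courant cannot be manipulated by unrepresented voters. Our coverage rule exploits the same feature of the Chamberlin--Courant score: a voter cannot raise the score of a committee that already represents her. Our second rule is built on justified representation, due to \citet{ABCEFW17}. Strong strategy-proofness is resistance to manipulation by optimists, as in \citet{DS00}.

Among recent works, \citet{Gong24} ask which axioms survive when multiwinner rules are composed in stages, and \citet{BCHLO26} quantify the manipulability of ordinal rules, including plurality with runoff. The latter relax strategy-proofness, whereas we keep it exact and relax efficiency.

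\section{Approval-based committee rules}\label{abc}

We fix a set $\C$ of $m\ge2$ candidates and $n\ge1$ voters $v_1,\dots,v_n$. Rules need only be defined for these candidates and voters. An approval profile is a list $V=\langle A_1,\dots,A_n\rangle$ of ballots $A_i\subseteq\C$. For distinct candidates $x,y$, let
\[
S_V(x)=|\{i: x\in A_i\}|,\qquad D_V(x,y)=|\{i: x\in A_i,\ y\notin A_i\}|,\qquad \cov_V(xy)=S_V(x)+D_V(y,x).
\]
So $S_V(x)$ is the \emph{approval score} of $x$, and the \emph{coverage} $\cov_V(xy)$ counts the voters who approve $x$ or $y$. We write $M_V$ for the highest approval score and $W_V$ for the set of \emph{approval winners}, the candidates with score $M_V$. An approval-based committee (ABC) rule $F$ maps each $V$ to a nonempty set $F(V)$ of pairs of distinct candidates, said to be \emph{selected}.

\subsection{Rules}

Our first rule compares the coverage of a pair with the best score of a single candidate. Ties need some care. We say that $V$ is \emph{aligned} if every ballot contains either all the approval winners or none of them. This holds in particular when $|W_V|=1$.

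\drule{Coverage rule (COV)}{A pair $\{x,y\}$ is selected if and only if (i) $\cov_V(xy)>M_V$, or (ii) $V$ is aligned and $|\{x,y\}\cap W_V|=\min(2,|W_V|)$.}

If $V$ is not aligned, some ballot contains an approval winner $w$ and omits another one $w'$, so $\cov_V(ww')>M_V$. Together with (ii), this gives two facts, which also show that $\COV(V)$ is nonempty:
\begin{itemize}
\item[(C1)] if $W_V=\{w\}$, every pair containing $w$ is selected;
\item[(C2)] if $|W_V|\ge2$, some pair included in $W_V$ is selected.
\end{itemize}

For the second rule, a group of voters \emph{blocks} $\{x,y\}$ if it has at least $n/2$ members, all of them approve some common candidate, and none of them approves $x$ or $y$. The unblocked pairs are the committees of size two that provide justified representation \citep{ABCEFW17}.

\drule{Justified representation rule (JR)}{A pair is selected if and only if no group blocks it.}

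To see that $\JR(V)$ is nonempty, take a pair containing an approval winner $w$. If it is blocked by a group with common candidate $z$, then $S_V(w)\ge S_V(z)\ge D_V(z,w)\ge n/2$. So $\{w,z\}$ covers all voters and is not blocked.

\begin{example}
Let $V=(3\times a,\ 2\times ab,\ 4\times c,\ 1\times d)$, so that $n=10$, $W_V=\{a\}$ and $M_V=5$. The pairs $\{b,c\}$, $\{b,d\}$ and $\{c,d\}$ have coverage $6$, $3$ and $5$. Hence $\COV$ selects $\{b,c\}$ and the three pairs containing $a$. The rule $\JR$ selects every pair except $\{c,d\}$, which is blocked by the five supporters of $a$.
\end{example}

\subsection{Axioms}

The following property of the first round will guarantee weak strategy-proofness of the whole election.

\begin{definition}
An ABC rule $F$ is \textbf{safe} if, whenever $V=\langle A_1,\dots,A_n\rangle$ and $V'$ differ at most in the ballot of $v_i$, either $F(V)$ contains a pair included in $A_i$, or every pair of $F(V')$ that meets $A_i$ belongs to $F(V)$.
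\end{definition}

\begin{proposition}\label{prop:safe}
$\COV$ is safe.
\end{proposition}
\begin{proof}
Suppose first that $W_V\subseteq A_i$. If $|A_i|\ge2$, then (C1) or (C2) gives a selected pair included in $A_i$. If $|A_i|=1$, then by (C1) every pair that meets $A_i$ is in $\COV(V)$.

Suppose now that there is $z\in W_V\setminus A_i$. The $M_V$ supporters of $z$ are all different from $v_i$, so $M_{V'}\ge S_{V'}(z)\ge M_V$. Let $\{x,y\}\in\COV(V')$ with $x\in A_i$. We show that $\cov_V(xy)>M_V$.
\begin{itemize}
\item If the pair satisfies (i) in $V'$, then, as it covers $v_i$ in $V$, we have $\cov_V(xy)\ge\cov_{V'}(xy)>M_{V'}\ge M_V$.
\item If it satisfies (ii) in $V'$, then $V'$ is aligned and the pair contains some $w\in W_{V'}$. We claim that at least $M_V$ voters other than $v_i$ approve $w$. This is clear if $M_{V'}>M_V$. If $M_{V'}=M_V$, then $z\in W_{V'}$ and $v_i$ does not approve $z$ in $V'$. By alignment she does not approve $w$ in $V'$ either, and the claim follows. In $V$ the pair covers these voters and also $v_i$, so $\cov_V(xy)>M_V$.\qedhere
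\end{itemize}
\end{proof}

\section{Approval with runoff}\label{avr}

\subsection{The model}

A \emph{profile} $P=(V,\succ)$ gives each voter a ballot $A_i$ and a strict ranking $\succ_i$ of $\C$ in which the members of $A_i$ come first. We let $\maj(\succ,\{x,y\})$ be the set of members of the pair whom at least $n/2$ voters prefer to the other member. We say that they \emph{win} the pair; in a tie, both do. The AVR rule associated with $F$ elects the candidates in
\[
F^R(V,\succ)=\bigcup_{\{x,y\}\in F(V)}\maj(\succ,\{x,y\}).
\]
The rule is \emph{anonymous} and \emph{neutral} if it treats voters, respectively candidates, symmetrically. It is \emph{monotonic} if an elected candidate stays elected when one voter raises her, or starts approving her, or both, and nothing else changes. An \emph{$i$-deviation} of $P$ is a profile that differs from $P$ at most in the ballot and ranking of $v_i$.

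\begin{definition}[\citealp{DLLS22}]
$F^R$ is \textbf{weakly strategy-proof} if there are no profile $P$ and $i$-deviation $P'$ of $P$ with $F^R(P)\cap A_i=\emptyset$ and $F^R(P')\cap A_i\neq\emptyset$. It is \textbf{strongly strategy-proof} if there are no $P$, $i$-deviation $P'$ and $x\in F^R(P')$ such that $x\succ_i y$ for all $y\in F^R(P)$. In both cases $A_i$ and $\succ_i$ are taken from $P$.
\end{definition}

A candidate $z$ \emph{dominates} $x$ if all voters rank $z$ above $x$ and $D_V(z,x)\ge1$. Every supporter of $x$ then approves $z$, so $D_V(z,x)=S_V(z)-S_V(x)$. This number is the \emph{margin} of the domination.

\begin{definition}
Let $q\ge1$ be an integer. $F^R$ is \textbf{$q$-efficient} if it never elects a candidate who is dominated with margin at least $q$.
\end{definition}

The case $q=1$ is the Pareto-efficiency of \citet{DLLS22}, and the requirement weakens as $q$ grows.

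Our impossibility proofs use rankings of a special form. Given $V$ and a linear order $L$ on $\C$, let $V^L$ be the profile in which each voter ranks her approved candidates according to $L$, followed by the others according to $L$. Then:
\begin{equation}\label{eq:L}
\text{if $a$ is above $b$ in $L$, exactly $D_V(b,a)$ voters prefer $b$ to $a$ in $V^L$.}
\end{equation}
If $U$ and $V$ differ only in the ballot of $v_i$, then $U^L$ is an $i$-deviation of $V^L$.

\subsection{Weak strategy-proofness}

We begin with what can be achieved. Misreporting never helps within a fixed final:
\begin{equation}\label{eq:final}
\text{if $x\succ_i y$ in $P$ and $x$ wins $\{x,y\}$ in an $i$-deviation of $P$, then $x$ wins $\{x,y\}$ in $P$.}
\end{equation}

\begin{proposition}\label{prop:sp}
If $F$ is safe, then $F^R$ is weakly strategy-proof.
\end{proposition}
\begin{proof}
Suppose that no member of $A_i$ is elected in $P=(V,\succ)$, and that some $x\in A_i$ wins a pair $\{x,y\}\in F(V')$ in an $i$-deviation $(V',\succ')$. Every pair has a winner, so $F(V)$ contains no pair included in $A_i$. By safety, $\{x,y\}\in F(V)$. Hence $y\notin A_i$ and $x\succ_i y$. By \eqref{eq:final}, $x$ is elected in $P$, a contradiction.
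\end{proof}

\begin{proposition}\label{prop:cov}
$\COV^R$ is anonymous, neutral, monotonic, weakly strategy-proof, and $q$-efficient for every positive integer $q\ge\lfloor n/2\rfloor$.
\end{proposition}
\begin{proof}
Anonymity and neutrality are clear, and weak strategy-proofness follows from Propositions~\ref{prop:safe} and~\ref{prop:sp}.

For efficiency, suppose that $x$ wins $\{x,y\}\in\COV(V)$ and is dominated by $z$. Then $z\ne y$ and $x\notin W_V$. We claim that $\cov_V(xy)>S_V(z)$. This is immediate under (i). Under (ii), $x\notin W_V$ forces $W_V=\{y\}$, so $\cov_V(xy)\ge S_V(y)>S_V(z)$. Since $x$ wins the pair, $D_V(y,x)\le\lfloor n/2\rfloor$. The margin is therefore
\[
S_V(z)-S_V(x)<\cov_V(xy)-S_V(x)=D_V(y,x)\le\lfloor n/2\rfloor .
\]

For monotonicity, let $a$ win $\{a,x\}\in\COV(V)$. She still wins this pair after being raised, so it suffices to show that the pair is still selected when $V'$ is obtained by giving $a$ one more approval. If $a\in W_V$, then $W_{V'}=\{a\}$ and (C1) applies. If $a\notin W_V$, then $M_{V'}=M_V$, so (i) is preserved if it held. If it did not hold, (ii) gives $W_V=\{x\}$. Then $W_{V'}$ is $\{x\}$ or $\{a,x\}$, and (C1) or (C2) applies.
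\end{proof}

We now show that no rule does better. Call a pair \emph{$q$-bad} in $V$ if it can be written $\{a,b\}$ with $S_V(a)=0$ and $S_V(b)\le n/2$, and some candidate $c\notin\{a,b\}$ has $S_V(c)\ge q$.

\begin{lemma}\label{lem:bad}
Let $q\ge1$. If $F$ selects a $q$-bad pair in some $V$, then in some profile $F^R$ elects a candidate who has no approval and is dominated with margin at least $q$.
\end{lemma}
\begin{proof}
With $a,b,c$ as above, let $L$ start with $c,a$. By \eqref{eq:L}, in $V^L$ nobody prefers $a$ to $c$, and at most $n/2$ voters prefer $b$ to $a$. So $a$ is elected, and $c$ dominates $a$ with margin $S_V(c)$.
\end{proof}

The next lemma describes how selected pairs persist when one ballot changes.

\begin{lemma}\label{lem:switch}
Let $F^R$ be weakly strategy-proof, let $V$ be obtained from $U$ by switching the ballot of one voter to $A$, and let $\{a,b\}\in F(U)$ with $a\in A$. Assume that
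\begin{enumerate}
\item $D_U(b,a)\le n/2$, and
\item $D_V(c,d)<n/2$ for every pair $\{c,d\}\in F(V)$ other than $\{a,b\}$ with $c\in A$ and $d\notin A$.
\end{enumerate}
Then $F(V)$ contains $\{a,b\}$ or a pair included in $A$.
\end{lemma}
\begin{proof}
Suppose not. Let $L$ list first $\C\setminus(A\cup\{b\})$, then $a$, then $b$, and then $A\setminus\{a,b\}$. Any pair of $F(V)$ that meets $A$ has the form $\{c,d\}\neq\{a,b\}$ with $c\in A$ and $d\notin A$. For such a pair $d$ is above $c$ in $L$, because $d=b$ implies $c\in A\setminus\{a,b\}$. By \eqref{eq:L} and condition 2, $c$ does not win this pair in $V^L$. Thus no member of $A$ is elected in $V^L$. By \eqref{eq:L} and condition 1, $a$ is elected in $U^L$. The switching voter can therefore manipulate from $V^L$ to $U^L$, a contradiction.
\end{proof}

Call an approval profile \emph{open} if all approval scores are below $n/2$. When $U$ and $V$ are open, both conditions of Lemma~\ref{lem:switch} hold. For switches between open profiles we thus obtain:
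\begin{itemize}
\item[(S1)] a selected pair $\{a,b\}$ stays selected when a voter switches to $\{a\}$;
\item[(S2)] if at least one of $\{x,y\}$ and $\{y,z\}$ is selected, this remains true when a voter switches to $\{y,z\}$.
\end{itemize}

If no $q$-bad pair is selected, then $q$ approvals for $z$ keep an unapproved candidate $y$ from meeting a third candidate $x$ in the final of an open profile. We show that the same must then hold with $q-1$ approvals for $z$, with $q-2$, and eventually with none. The induction alternates the roles of $x$ and $z$.

Fix an integer $q\ge1$ and distinct candidates $x,y,z$. Voters who take no part in the argument cast \emph{background} ballots. We treat two settings together; the second is needed only in Section~\ref{ext}.
\begin{itemize}
\item[(A)] $q+1\le n/2$, and the only background ballot is $\emptyset$.
\item[(B)] $q+1<n/2$, and the background ballots are the singletons $\{w\}$ with $w\notin\{x,y,z\}$.
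\end{itemize}
An approval profile is \emph{simple} if all approval scores are at most $q$ and every ballot is $\{x\}$, $\{z\}$ or a background ballot.

\begin{lemma}\label{lem:descent}
In either setting, suppose that $F^R$ is weakly strategy-proof and that $F$ never selects a $q$-bad pair. Then $F$ selects neither $\{x,y\}$ nor $\{y,z\}$ in any simple profile.
\end{lemma}
\begin{proof}
We prove the following statement by downward induction on $s=q,\dots,0$:
\begin{quote}
$(I_s)$\quad For every simple $V$: if $S_V(z)=s$ then $\{x,y\}\notin F(V)$, and if $S_V(x)=s$ then $\{y,z\}\notin F(V)$.
\end{quote}
The statement $(I_q)$ holds because the pairs in question are $q$-bad: $y$ has no approval and her opponent has at most $q\le n/2$.

Let $1\le s\le q$, assume $(I_s)$, and suppose that $(I_{s-1})$ fails. By the symmetry between $x$ and $z$, we may assume that there is a simple $V$ with $S_V(z)=s-1$ and $\{x,y\}\in F(V)$. All switches below are made one voter at a time. Table~\ref{tab:descent} shows the profiles that we reach. Note that a profile with all scores at most $q$ is open.

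\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|l|}\hline
 & $X$ & \multicolumn{2}{c|}{$T$} & & \\
 & $s$ voters & $q-s$ voters & one voter & $s-1$ voters & Selected pair\\\hline
$V_1$ & $\{x\}$ & $\{x\}$ & background & $\{z\}$ & $\{x,y\}$\\\hline
$V_2$ & $\{x\}$ & $\{y,z\}$ & $\{y,z\}$ & $\{z\}$ & $\{y,z\}$ or $\{x,y\}$\\\hline
$V_3$ & $\{x\}$ & $\{z\}$ & $\{z\}$ & $\{z\}$ & $\{y,z\}$ in Case 1\\\hline
$V_4$ & $\{y\}$ & $\{y,z\}$ & $\{y,z\}$ & $\{z\}$ & $\{x,y\}$ in Case 2\\\hline
\end{tabular}
\caption{The induction step of Lemma~\ref{lem:descent}. All other voters keep their background ballots.}
\label{tab:descent}
\end{table}

In $V$, there are $n-s+1>q$ voters who cast $\{x\}$ or a background ballot. Switch background voters to $\{x\}$ until $x$ has score $q$, and call the result $V_1$. At least one background voter remains. By (S1), $\{x,y\}\in F(V_1)$.

Let $X$ be a set of $s$ supporters of $x$ in $V_1$. Let $T$ consist of the other $q-s$ supporters of $x$ and one background voter. Switch the voters of $T$ to $\{y,z\}$ to obtain $V_2$, in which
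\[
S_{V_2}(x)=s,\qquad S_{V_2}(y)=q-s+1\le q,\qquad S_{V_2}(z)=q .
\]
No score exceeds $q$ along the way. By (S2), one of the following two cases occurs.

\emph{Case 1: $\{y,z\}\in F(V_2)$.} Switch the voters of $T$ to $\{z\}$ to obtain $V_3$. No score increases, so $\{y,z\}\in F(V_3)$ by (S1). But $V_3$ is simple and $S_{V_3}(x)=s$, contrary to $(I_s)$.

\emph{Case 2: $\{x,y\}\in F(V_2)$.} Switch the voters of $X$ to $\{y\}$ to obtain $V_4$, in which
\[
S_{V_4}(x)=0,\qquad S_{V_4}(y)=q+1\le n/2,\qquad S_{V_4}(z)=q .
\]
The pair $\{x,y\}$ is $q$-bad in $V_4$, so it suffices to show that it stays selected. Before the last switch no score exceeds $q$, and (S1) applies. If $q+1<n/2$, then $V_4$ is open and (S1) covers the last switch too.

If $q+1=n/2$, we are in setting (A), and we apply Lemma~\ref{lem:switch} to the last switch with $A=\{y\}$, $a=y$ and $b=x$. Condition 1 holds because $x$ has a single supporter before this switch. For condition 2, let $\{y,d\}\in F(V_4)$ with $d\neq x$. If $d\ne z$, then $d$ has no approval and $\{d,y\}$ is $q$-bad, which is excluded. So $d=z$, and $D_{V_4}(y,z)=s\le q<n/2$. Hence $\{x,y\}\in F(V_4)$, a contradiction.
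\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:weak}
Let $m\ge3$.
\begin{enumerate}
\item If $n\ge4$, every weakly strategy-proof AVR rule elects, in some profile, a candidate who has no approval and is dominated with margin at least $\lfloor n/2\rfloor-1$.
\item For all $n,q\ge1$, a weakly strategy-proof and $q$-efficient AVR rule exists if and only if $q\ge\lfloor n/2\rfloor$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $n\ge4$ and $q=\lfloor n/2\rfloor-1\ge1$, and suppose that $F^R$ is a counterexample to the first statement. By Lemma~\ref{lem:bad}, $F$ never selects a $q$-bad pair. Let $V$ consist of $n$ empty ballots, take $\{x,y\}\in F(V)$, and let $z$ be a third candidate. Then $V$ is simple in setting (A), which contradicts Lemma~\ref{lem:descent}.

For the second statement, $1\le q<\lfloor n/2\rfloor$ implies $n\ge4$, so the first statement excludes these values of $q$. Proposition~\ref{prop:cov} provides a rule for all the others.
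\end{proof}

The impossibility assumes neither anonymity nor neutrality, and uses only ballots with at most two names. Taking $q=1$ recovers Theorem~1 of \citet{DLLS22} and gives its exact range. (For $m=2$, the only AVR rule is majority voting, which has both properties.)

\begin{corollary}
A weakly strategy-proof and Pareto-efficient AVR rule exists if and only if $m=2$ or $n\le3$.
\end{corollary}

\subsection{Strong strategy-proofness}

Under strong strategy-proofness, a voter whose approved candidates all lose still cares about who is elected. This roughly doubles the unavoidable margin.

\begin{proposition}\label{prop:jr}
$\JR^R$ is strongly strategy-proof and $n$-efficient.
\end{proposition}
\begin{proof}
Suppose that $z$ dominates $x$ with margin $n$, so that everybody approves $z$ and nobody approves $x$. If $x$ wins $\{x,y\}$, then at least $n/2$ voters do not approve $y$, and they block this pair. So $x$ is not elected.

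Now suppose that $x$ wins $\{x,y\}\in\JR(V')$ in an $i$-deviation $(V',\succ')$ of $P=(V,\succ)$, and that $v_i$ strictly prefers $x$ to every candidate elected in $P$. In particular $x$ is not elected in $P$. If $\{x,y\}$ were in $\JR(V)$, then $y$ would be elected in $P$, so $x\succ_i y$, and \eqref{eq:final} would make $x$ elected in $P$. Hence some group $G$, with common candidate $z$, blocks $\{x,y\}$ in $V$. As the pair is not blocked in $V'$, every group that blocks it in $V$ contains $v_i$.

It follows that $z\in A_i$ and $x\notin A_i$, so $z\succ_i x$ and $z$ is not elected in $P$. The members of $G$ prefer $z$ to both $x$ and $y$, so $z$ wins $\{z,x\}$ and $\{z,y\}$ in $P$. Both pairs must therefore be blocked in $V$. A group that blocks either of them is disjoint from $G$ and has at least $n/2$ members, so it is the complement of $G$. This complement thus has $n/2$ members, who share an approved candidate and approve neither $x$ nor $y$. It blocks $\{x,y\}$ and does not contain $v_i$, a contradiction.
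\end{proof}

\begin{theorem}\label{thm:strong}
Let $m\ge3$ and $n\ge3$. Every strongly strategy-proof AVR rule elects, in some profile, a candidate who has no approval and is dominated with margin at least $n-1$. A strongly strategy-proof and $q$-efficient AVR rule exists if and only if $q\ge n$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:bad} and Proposition~\ref{prop:jr}, it suffices to derive a contradiction from the assumption that $F^R$ is strongly strategy-proof and $F$ never selects an $(n-1)$-bad pair. Let $h=\lceil n/2\rceil-1$ and $H=\lfloor n/2\rfloor$, so that $h\le H$, $h<n/2$ and $h+H=n-1$. Start with $h$ ballots $\{x\}$, for some candidate $x$, and $n-h$ empty ballots. Some selected pair contains a candidate $y\ne x$. Fix a third candidate $z$.

First, switch $h$ empty ballots to $\{z\}$, one at a time. All these profiles are open. We claim that $y$ always belongs to some selected pair. Otherwise, consider a switch by $v_i$ from $U$ to $V$ at which this property is lost, and let $L$ have $y$ first and $z$ last. In $V^L$, the two favorite candidates of $v_i$ are $z$ and $y$. Neither is elected: $z$ wins no pair by \eqref{eq:L}, and $y$ is in no selected pair. In $U^L$, $y$ wins every pair that contains her, so she is elected. This is a manipulation by $v_i$, which proves the claim.

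We now have $h$ ballots $\{x\}$, $h$ ballots $\{z\}$, $H-h+1$ empty ballots, and a selected pair $\{y,u\}$. Exchanging the names of $x$ and $z$ if necessary, we assume $u\neq z$. Switch the $h$ ballots $\{x\}$ and $H-h$ empty ballots to $\{y,z\}$, one at a time. In the last profile $V^*$, the score of $z$ is $n-1$, that of $y$ is $H$, and all others are $0$. So every pair $\{y,d\}$ with $d\ne z$ is $(n-1)$-bad in $V^*$. In particular $\{y,u\}\notin F(V^*)$, and there is a switch, by some $v_i$ from $U$ to $V$, with $\{y,u\}\in F(U)\setminus F(V)$.

Let $L$ have $y$ second to last and $u$ last. Let $P$ be $V^L$, except that $v_i$ ranks $y$ first and $z$ second. Consider any $\{y,d\}\in F(V)$. Since $d\ne u$, $d$ is above $y$ in $L$.
\begin{itemize}
\item If $d=z$, only $v_i$ prefers $y$ to $d$, because all supporters of $y$ approve $z$. As $n\ge3$, $y$ does not win this pair.
\item If $d\ne z$, then $V\neq V^*$, because the pair is $(n-1)$-bad in $V^*$. At most $S_V(y)\le H-1<n/2$ voters prefer $y$ to $d$, so $y$ does not win this pair.
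\end{itemize}
Thus $y$, the favorite of $v_i$, is not elected in $P$. In the $i$-deviation $U^L$, at most $S_U(u)\le h$ voters prefer $u$ to $y$, so $y$ wins $\{y,u\}$ and is elected. This contradicts strong strategy-proofness.
\end{proof}

Table~\ref{tab:summary} collects the results of this section.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}\hline
 & $1\le q<\lfloor n/2\rfloor$ & $\lfloor n/2\rfloor\le q<n$ & $q=n$\\\hline
Weakly strategy-proof and $q$-efficient & impossible & $\COV^R$ & $\COV^R$\\\hline
Strongly strategy-proof and $q$-efficient & impossible & impossible & $\JR^R$\\\hline
\end{tabular}
\caption{Existence of AVR rules for $m\ge3$ and $n\ge3$, with an example in each possible case.}
\label{tab:summary}
\end{table}

\section{Restricted ballots and larger runoffs}\label{ext}

\subsection{Restricted ballots}

The proof of \citet{DLLS22} uses full ballots, and that of Theorem~\ref{thm:weak} uses empty ones. Call a ballot \emph{proper} if it is neither $\emptyset$ nor $\C$. We now let only some ballots be admissible, both as sincere ballots and in deviations, and restrict all definitions accordingly. Proposition~\ref{prop:sp} and Lemmas~\ref{lem:bad} and~\ref{lem:switch} remain valid, since their proofs introduce no new ballot. With three candidates, such a restriction can remove the impossibility altogether.

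\begin{proposition}\label{prop:three}
If $m=3$, $n$ is odd and only proper ballots are admissible, there is a weakly strategy-proof and Pareto-efficient AVR rule.
\end{proposition}
\begin{proof}
Call $z$ \emph{strong} in $V$ if $D_V(z,c)>n/2$ for some $c$. In that case $S_V(z)>n/2>S_V(c)$, so $c$ is not strong. In particular some candidate is not strong. Let $F(V)$ consist of the pairs $\C\setminus\{z\}$ such that $z$ is not strong. Below, $\C=\{x,y,z\}$.

Suppose that $x$ wins $\{x,y\}$ and is dominated, necessarily by $z$. As $n$ is odd, more than $n/2$ voters have the ranking $z\succ x\succ y$. Their ballots are proper, so they approve $z$ and not $y$. Hence $z$ is strong and $\{x,y\}$ is not selected. This proves Pareto-efficiency.

By Proposition~\ref{prop:sp}, it remains to show that $F$ is safe. Let $V$ and $V'$ differ only at $v_i$, and let $\{x,y\}\in F(V')\setminus F(V)$ with $x\in A_i$. Then $z$ is strong in $V$ but not in $V'$, so $D_V(z,c)>n/2\ge D_{V'}(z,c)$ for some $c$. This forces $z\in A_i$ and $c\notin A_i$, hence $c=y$. So $y$ is not strong in $V$, and $F(V)$ contains the pair $\{x,z\}\subseteq A_i$.
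\end{proof}

With five candidates this escape is no longer available.

\begin{theorem}\label{thm:proper}
Let $m\ge5$ and $n\ge27$, and suppose that the admissible ballots include all sets of one or two candidates. Every weakly strategy-proof AVR rule elects, in some profile, a candidate who has no approval and is dominated with margin at least $\lfloor(n-3)/2\rfloor$.
\end{theorem}
\begin{proof}
Let $q=\lfloor(n-3)/2\rfloor$, so that $q+1<n/2$. If $F^R$ is a counterexample, then $F$ never selects a $q$-bad pair, by Lemma~\ref{lem:bad}. Lemma~\ref{lem:descent} applies in setting (B), where its proof uses only ballots of size one or two.

Divide the voters into five groups whose sizes differ by at most one, and let the groups cast five different singleton ballots. Any two groups together have at most $(2n+6)/5$ members. For $n\ge27$ we have $(2n+6)/5\le(n-3)/2$, so any two candidates together have at most $q$ approvals. Take a selected pair $\{x,y\}$ and switch all ballots $\{y\}$ to $\{x\}$, one at a time. No score exceeds $q$, so $\{x,y\}$ stays selected by (S1). For any third candidate $z$, the resulting profile is simple in setting (B). This contradicts Lemma~\ref{lem:descent}.
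\end{proof}

The restriction of $\COV^R$ to admissible ballots is still weakly strategy-proof and $\lfloor n/2\rfloor$-efficient. So Theorem~\ref{thm:proper} is exact for odd $n$, and within one of the exact bound for even $n$.

\subsection{More than two finalists}

A \emph{$k$-finalist rule} consists of two maps. The first, $F$, sends each approval profile to a nonempty family of \emph{shortlists}, each containing between $2$ and $k$ candidates. The second, $g$, sends a profile $P$ and a shortlist $K$ to a nonempty subset of $K$. We require only that $g(P,K)=\{a\}$ whenever more than $n/2$ voters rank $a$ first within $K$. In $P=(V,\succ)$, the rule elects the candidates in $\bigcup_{K\in F(V)}g(P,K)$. All ballots are admissible, and weak strategy-proofness is defined as before. AVR rules are $2$-finalist rules.

\begin{theorem}\label{thm:short}
Let $2\le k<r\le m$, $q\ge1$ and $n>2rq$. Every weakly strategy-proof $k$-finalist rule elects, in some profile, a candidate who has no approval and is dominated with margin $q$ by each of $r-k$ different candidates.
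\end{theorem}
\begin{proof}
Take distinct candidates $c_1,\dots,c_r$. Let $U$ contain $q$ ballots $\{c_j\}$ for each $j$, and $n-rq>n/2$ empty ballots. We never change the empty ballots. Hence, for every approval profile $V$ below and every order $L$, each shortlist has a unique winner in $V^L$, namely its highest member in $L$.

Choose $K\in F(U)$ and $y\in K$. Let $L$ list first $\C\setminus K$, then $y$, and then $K\setminus\{y\}$. Then $y$ is elected in $V^L$ if and only if some $K'\in F(V)$ satisfies $y\in K'\subseteq K$. In particular $y$ is elected in $U^L$. Switch the supporters of the candidates in $K\setminus\{y\}$ to $\{y\}$, one at a time, with rankings always derived from $L$. After each switch $y$ is still elected, for otherwise the voter who switched could manipulate by switching back.

In the last profile $V$, there is thus $K'\in F(V)$ with $y\in K'\subseteq K$. Pick $x\in K'\setminus\{y\}$, so that $S_V(x)=0$. Let $L'$ list first $\C\setminus K$, then $x$, and then the remaining candidates. In $V^{L'}$, $x$ wins $K'$. Each $c_j\notin K$ has kept her $q$ approvals, and dominates $x$ by \eqref{eq:L}. There are at least $r-k$ such candidates.
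\end{proof}

With $r=k+1$, we get the margin $\lfloor(n-1)/(2k+2)\rfloor$ whenever $n>2k+2$; we do not claim that it is optimal. With $k=2$, $r=m$ and $n>2m$, we find that every weakly strategy-proof AVR rule sometimes elects a candidate who is dominated by $m-2$ of her $m-1$ rivals. This number is optimal, since no candidate wins a final against a rival who dominates her.

\section{Conclusion}\label{conclu}

The conflict between strategy-proofness and efficiency in approval with runoff does not fade in large electorates. In the worst case, the best weakly strategy-proof rule elects a candidate dominated with margin $\lfloor n/2\rfloor-1$, and the best strongly strategy-proof rule one dominated with margin $n-1$. The two rules that attain these bounds may select many pairs. They mark the limit of what is possible, and we do not propose them for actual elections.

Some questions remain open. With proper ballots, we have not settled the case of four candidates, that of three candidates and even $n$, that of small electorates, or the gap of one for even $n$ in Theorem~\ref{thm:proper}. We also do not know the exact margin for shortlists of exactly $k\ge3$ candidates, or for rules that must always select a single pair.

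\end{document}
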